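\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbf{Z}_d}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{$\triangleright$ \emph{#1}}}

\begin{document}

\title[Low super-actions without normal forms]{Almost preservation of the low super-actions without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernier and Gr\'ebert proved that the low super-actions of a strongly non-resonant Hamiltonian PDE are almost preserved for very long times by its small solutions in the energy space. We give a short and self-contained proof of their abstract theorem. It uses no change of variables and no Poisson bracket. By filtering the solution in time, we build a closed curve of approximate solutions next to it. The action integral of this curve is almost constant, and it is close to the super-action.
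\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The long time stability of small solutions of Hamiltonian PDEs on bounded domains has mostly been studied with Birkhoff normal forms \cite{Bou96,Bam03,BG06,BDGS07} and with modulated Fourier expansions \cite{CHL08}. For non-resonant equations, both methods show that the actions of a solution of size $\varepsilon$ hardly move before times of order $\varepsilon^{-r}$. In these works the solution needs a Sobolev regularity which grows with $r$.

Bernier and Gr\'ebert \cite{BG22} removed this requirement for the low modes. If the small divisors are controlled by their smallest index, then a bound on the solution in the energy space is enough. Their strategy has since been carried over to the sphere \cite{BGRi}, to the quantum harmonic oscillator \cite{AK}, to regularities below the energy space \cite{BGRo} and to numerical schemes \cite{AKB}.

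All these proofs go through a normal form. One needs a class of polynomials stable under Poisson brackets, a homological equation at each order, a composition of Hamiltonian flows and an inductive estimate of the remainders. In \cite{BG22} one must also differentiate a rough solution in the new variables. Truncating to finitely many modes, as in \cite{BGRi}, removes this last step but keeps the others.

In this paper we prove the main theorem of \cite{BG22}, in full generality, without any of these steps. We work with the given solution rather than with the Hamiltonian. The proof consists of one explicit recursion, one use of the non-resonance condition and one integration by parts.

\subsection{Main result}
Let $d\geq1$ and $\Zd\subset\mathbb{Z}^d$. For $s\in\R$, let $h^s$ be the space of the sequences $u\in\mathbb{C}^{\Zd}$ with $\|u\|_s^2:=\sum_k\langle k\rangle^{2s}|u_k|^2<\infty$. Gradients are taken with respect to the real pairing $(u,v):=\Re\sum_k\overline{u_k}v_k$. Given frequencies $\omega\in\R^{\Zd}$, a polynomial $P$ and a forcing term $F$, we consider the equation
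\begin{equation}\label{eq_main}
i\partial_tu=\omega u+\nabla P(u)+F(t),\qquad\text{where }(\omega u)_k:=\omega_ku_k.
\end{equation}
By a \emph{solution} we mean a function $u\in C^0_b(\R;h^s)$ whose components are $C^1$ and satisfy \eqref{eq_main}. This includes the solutions in $C_b^0(\R;h^s)\cap C^1(\R;h^{-s})$ considered in \cite{BG22}. The \emph{super-actions} are
$$
J_n(u):=\sum_{\omega_k=\omega_n}|u_k|^2,\qquad n\in\Zd.
$$

The next two definitions come from \cite{BG22}. For $\sigma\in\{-1,1\}^j$ and $k\in\Zd^j$, set
$$
\kappa_\omega(\sigma,k):=\min\Big\{\langle k_a\rangle\ :\ 1\leq a\leq j,\ \sum_{b\,:\,\omega_{k_b}=\omega_{k_a}}\sigma_b\neq0\Big\}.
$$
This set is empty, and we put $\kappa_\omega=+\infty$, exactly when the terms $\sigma_a\omega_{k_a}$ can be grouped in pairs with equal frequencies and opposite signs.

\begin{definition}[Strong non-resonance]\label{def_NR}
Let $N_{\max}\in[1,+\infty]$. The frequencies are strongly non-resonant up to order $r$ below $N_{\max}$, with positive constants $(\gamma_j,\beta_j)_{3\leq j\leq r}$, if
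$$
|\sigma_1\omega_{k_1}+\dots+\sigma_j\omega_{k_j}|\geq\gamma_j\,\kappa_\omega(\sigma,k)^{-\beta_j}
$$
whenever $3\leq j\leq r$ and $\kappa_\omega(\sigma,k)$ is finite and at most $N_{\max}$.
\end{definition}

\begin{definition}[Class of Hamiltonians]\label{def_class}
The space $\mathscr{H}^j_{q,\alpha}$ consists of the series
$$
H(u)=\sum_{\sigma\in\{-1,1\}^j}\sum_{k\in\Zd^j}H^\sigma_k\,u_{k_1}^{\sigma_1}\cdots u_{k_j}^{\sigma_j}\qquad(z^{1}:=z,\ z^{-1}:=\overline z)
$$
whose coefficients are symmetric in the pairs $(\sigma_a,k_a)$ and satisfy $H_k^{-\sigma}=\overline{H_k^\sigma}$ and
\begin{equation}\label{eq_class}
|H^\sigma_k|\leq C\,\langle k_1\rangle^{-q}\cdots\langle k_j\rangle^{-q}\;2^{-dj}\!\!\sum_{\nu\in(\{-1,1\}^d)^j}\!\!\langle\nu_1\diamond k_1+\dots+\nu_j\diamond k_j\rangle^{-\alpha}.
\end{equation}
Here $\diamond$ is the coordinatewise product. The best constant $C$ is denoted by $\|H\|_{q,\alpha}$.
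\end{definition}

\begin{theorem}\label{thm_main}
Let $r>p\geq3$ be integers, let $s,q\geq0$ and $\alpha$ satisfy $d/2-q<s<\alpha-d/2+q$, and let $\eta,K,\varepsilon_1>0$. Assume that $\omega$ is strongly non-resonant up to order $r$ below $N_{\max}$, with constants $(\gamma,\beta)$, and that
$$
P=\sum_{j=p}^{r-1}P^{(j)},\qquad P^{(j)}\in\mathscr{H}^j_{q,\alpha},\qquad\|P^{(j)}\|_{q,\alpha}\leq c_j\,\eta^{-(j-2)}.
$$
Let $F\in C^0_b(\R;h^{-s})$ and let $u$ be a solution of \eqref{eq_main} such that
$$
\forall t\in\R,\qquad\|u(t)\|_s\leq\varepsilon_1\quad\text{and}\quad\|F(t)\|_{-s}\leq K\eta^{-(r-2)}\varepsilon_1^{r-1}.
$$
Then, for $\langle n\rangle\leq N_{\max}$ and $|t|\leq(\varepsilon_1/\eta)^{-(r-p)}$,
$$
|J_n(u(t))-J_n(u(0))|\leq M\,\eta^{-(p-2)}\langle n\rangle^{\mathfrak b}\,\varepsilon_1^p,
$$
where $\mathfrak b=(r-3)\max_j\beta_j$ and $M$ depends only on $(K,r,s,\gamma,\alpha,d,q,c)$.
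\end{theorem}

\subsection{Comments}\mbox{}

\noindent$\bullet$ \emph{Comparison of the statements.} Theorem \ref{thm_main} contains the main result of \cite{BG22} (Theorem 5.1 there), with the same time scale, the same bound and the same dependence of the constants. The exponent $\mathfrak b$ is now explicit. Three further assumptions of \cite{BG22} are not needed: that $|\omega_k|\to\infty$, that $\langle k\rangle^{-2s}\omega_k$ is bounded, and that $\alpha>\max(d-q,d/2)$.

\noindent$\bullet$ \emph{No normal form.} We neither use nor reprove the normal form theorem from which this result is deduced in \cite{BG22} (Theorem 4.1 there). No other result of that paper is used.

\noindent$\bullet$ \emph{Loops.} Obtaining an adiabatic invariant as the action of a closed curve of approximate solutions is an idea of Kruskal \cite{Kru62}, based on Poincar\'e's integral invariant. See \cite{Bur20} for a modern account.

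\noindent$\bullet$ \emph{Modulated Fourier expansions.} Once the curve is expanded in Fourier series, its action is an almost-invariant of the kind introduced by Hairer and Lubich \cite{HL00} and used for wave equations in \cite{CHL08,GHL16}. This is the method closest to ours. In these works the expansion is built from initial data on a short time interval, and the invariants of consecutive intervals must then be matched. Here the curve is obtained from the solution itself by convolutions in time. It is therefore defined for all times, and there is nothing to match. To our knowledge this construction is new.

\noindent$\bullet$ \emph{Other borrowed ideas.} The decomposition \eqref{eq_split} is a Lyapunov--Schmidt splitting. Spectra of bounded functions and band-limited filters are classical tools \cite[Chap.~VI]{Kat}, and similar filters are used to exploit a spectral gap in quasi-adiabatic continuation \cite{HW05}. The duality argument behind \eqref{eq_B} is taken from \cite{BG22}.

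\subsection{Applications}
The stability results of \cite{BG22} for Klein--Gordon and Schr\"odinger equations are all obtained by checking the hypotheses of Theorem \ref{thm_main}. None of them uses the change of variables itself. Moreover, our proof only needs $P$ to satisfy the bound \eqref{eq_form} below, which can often be checked without computing any coefficient. For the Klein--Gordon equation on $(0,\pi)$, where $s=1/2$, it is the inequality
$$
\Big|\int_0^\pi g\,\Phi_1\cdots\Phi_j\dd x\Big|\lesssim_j\|g\|_{L^\infty}\|\Phi_1\|_{L^2}\|\Phi_2\|_{H^1}\cdots\|\Phi_j\|_{H^1}.
$$

\subsection{Scheme of the proof}
Take $F=0$ for simplicity, and let $R_\theta$ multiply by $e^{-i\theta}$ the modes of frequency $\omega_n$. If $U(t,\theta)$ is a family of solutions, $2\pi$-periodic in $\theta$, then its action
$$
\frac1{2\pi}\int_0^{2\pi}(U,i\partial_\theta U)\dd\theta
$$
does not depend on $t$. The action of $R_\theta u(t)$ is $J_n(u(t))$. However, $R_\theta u$ is not a solution, because $P$ is not invariant under $R_\theta$. So we have to correct it.

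Let $S$ be a filter which keeps, in each mode $k$, the time frequencies close to $\omega_k$. Away from these frequencies, $i\partial_t-\omega$ has a bounded inverse $G$, and $u=Su+G\nabla P(u)$. We rotate $Su$ and solve the same equation again,
$$
U=R_\theta Su+G\nabla P(U),
$$
by a truncated power series. To see that $U$ almost solves \eqref{eq_main}, it remains to check that $S\nabla P(U)$ depends on $\theta$ only through the rotation $R_\theta$. This is what non-resonance gives. A term of the series which contributes to the mode $k$ and has another dependence on $\theta$ oscillates at a frequency far from $\omega_k$, so $S$ annihilates it.

\subsection{Outline of the work}
Sections \ref{sec_NR} and \ref{sec_class} extract the only properties of $\omega$ and $P$ that we use. The curve $U$ is built in Section \ref{sec_loop}, and Theorem \ref{thm_main} is deduced in Section \ref{sec_dyn}. The appendix proves two standard lemmas.

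\subsection{Notations and conventions}\mbox{}

\noindent$\bullet$ We set $\langle k\rangle=(1+|k|^2)^{1/2}$. The integers $r>p\geq3$ and the exponent $s\geq0$ are fixed.

\noindent$\bullet$ For a function of $t$ or of $(t,\theta)$, the norms $\|\cdot\|_{\pm s}$ include a supremum over these variables.

\noindent$\bullet$ Fourier transforms are taken with the kernels $e^{i\zeta t}$ and $e^{i(\zeta t+\nu\theta)}$. The \emph{spectrum} $\spec f$ of a bounded function $f$ on $\R^2$ is the support of the distribution $\widehat f$. Thus $e^{-i(\zeta t+\nu\theta)}$ has spectrum $\{(\zeta,\nu)\}$.

\section{The non-resonance condition}\label{sec_NR}

Given $\mathcal C\subset\Zd$, we set $\chi_k=1$ if $k\in\mathcal C$ and $\chi_k=0$ otherwise, and
$$
J(u):=\sum_{k\in\mathcal C}|u_k|^2,\qquad(R_\theta u)_k:=e^{-i\theta\chi_k}u_k.
$$

\begin{definition}
The set $\mathcal C$ has gap $\Gamma>0$ if, for all $3\leq j\leq r-1$, $\sigma\in\{-1,1\}^j$ and $k\in\Zd^j$,
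\begin{equation}\label{eq_gap}
\sum_{a=1}^j\sigma_a\chi_{k_a}\neq0\quad\Longrightarrow\quad\Big|\sum_{a=1}^j\sigma_a\omega_{k_a}\Big|\geq\Gamma.
\end{equation}
\end{definition}

\begin{lemma}\label{lem_gap}
Let $\omega$ be as in Definition \ref{def_NR}, $\gamma_*=\min_j\gamma_j$ and $\beta_*=\max_j\beta_j$. If $\langle n\rangle\leq N_{\max}$, then $\mathcal C=\{k:\omega_k=\omega_n\}$ has gap $\gamma_*\langle n\rangle^{-\beta_*}$.
\end{lemma}

\begin{proof}
Replace by $n$ every index $k_a$ which belongs to $\mathcal C$. This changes neither sum in \eqref{eq_gap}. If the first sum is not zero, the new indices satisfy $\kappa_\omega(\sigma,k)\leq\langle n\rangle\leq N_{\max}$, and Definition \ref{def_NR} applies.
\end{proof}

\section{Functional setting and the nonlinearity}\label{sec_class}

\begin{definition}
Let $H(u)=T(u,\dots,u)$, where $T:(h^s)^j\to\R$ is symmetric and $\R$-multilinear. We denote by $[H]_s$ the best constant such that
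\begin{equation}\label{eq_form}
|T(v^{(1)},\dots,v^{(j)})|\leq[H]_s\,\|v^{(1)}\|_{-s}\prod_{a\geq2}\|v^{(a)}\|_s.
\end{equation}
\end{definition}

If $[H]_s<\infty$, then $\nabla H(u)=B(u,\dots,u)$, where the symmetric multilinear map $B$ is defined by $(B(v^{(1)},\dots,v^{(j-1)}),y)=j\,T(v^{(1)},\dots,v^{(j-1)},y)$. Since $T$ is symmetric, the norm $\|\cdot\|_{-s}$ in \eqref{eq_form} can be put either on $y$ or on $v^{(1)}$. By duality we get, for both signs,
\begin{equation}\label{eq_B}
\|B(v^{(1)},\dots,v^{(j-1)})\|_{\pm s}\leq j\,[H]_s\,\|v^{(1)}\|_{\pm s}\prod_{a\geq2}\|v^{(a)}\|_s.
\end{equation}

\begin{proposition}\label{prop_form}
If $s,q\geq0$ and $d/2-q<s<\alpha-d/2+q$, then every $H\in\mathscr{H}^j_{q,\alpha}$ satisfies $[H]_s\lesssim_{j,s,q,\alpha,d}\|H\|_{q,\alpha}$.
\end{proposition}

\begin{proof}
We take $T(v^{(1)},\dots,v^{(j)})=\sum_{\sigma,k}H^\sigma_k\prod_a(v^{(a)}_{k_a})^{\sigma_a}$, which is real and symmetric. We bound $H_k^\sigma$ by \eqref{eq_class} and treat each of the finitely many $(\sigma,\nu)$ separately. Extend the $v^{(a)}$ by zero to $\mathbb{Z}^d$, and set $f_a(l)=\langle l\rangle^{-q}|v^{(a)}_{\nu_a\diamond l}|$ and $g(l)=\langle l\rangle^{-\alpha}$. The sum to be estimated is
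\begin{align*}
\sum_{l\in(\mathbb{Z}^d)^j}g(l_1+\dots+l_j)\prod_{a=1}^jf_a(l_a)
&\leq\|f_1\|_{q-s}\,\|f_2*\dots*f_j*g\|_{s-q}\\
&\lesssim\|f_1\|_{q-s}\,\|g\|_{s-q}\prod_{a\geq2}\|f_a\|_{s+q}.
\end{align*}
The second line follows from Lemma \ref{lem_conv}, since $s+q>d/2$ and $|s-q|\leq s+q$. Finally $\|f_1\|_{q-s}=\|v^{(1)}\|_{-s}$, $\|f_a\|_{s+q}=\|v^{(a)}\|_s$, and $\|g\|_{s-q}$ is finite because $s-q<\alpha-d/2$.
\end{proof}

\section{A loop of approximate solutions}\label{sec_loop}

The parameters of Theorem \ref{thm_main} will be removed by scaling. So we work under the following normalized assumptions, where $A,\varepsilon>0$:
\begin{equation}\label{eq_H}\tag{H}
\left\{\begin{array}{l}
\mathcal C\subset\Zd\text{ has gap }r;\\[2pt]
P=\sum_{j=p}^{r-1}P^{(j)},\text{ with }P^{(j)}\text{ homogeneous of degree }j\text{ and }[P^{(j)}]_s\leq A;\\[2pt]
F\in C_b^0(\R;h^{-s})\text{ and }\|F\|_{-s}\leq A\varepsilon^{r-1};\\[2pt]
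u\text{ is a solution of \eqref{eq_main} and }\|u\|_s\leq\varepsilon.
\end{array}\right.
\end{equation}
From now on, the constants in $\lesssim$ depend only on $(r,A)$. We denote by $B_j$ the multilinear map associated with $\nabla P^{(j)}$, and we set $L:=i\partial_t-\omega$, acting on each component.

A \emph{loop} in $h^{\pm s}$ is a trigonometric polynomial $V(t,\theta)$ in $\theta$ with coefficients in $C^0_b(\R;h^{\pm s})$. We write $V^\circ(t):=V(t,0)$. A function of $t$ alone is a loop of degree $0$.

\begin{theorem}\label{thm_loop}
There is $\varepsilon_0\in(0,1]$, depending only on $(r,A)$, with the following property. If \eqref{eq_H} holds and $\varepsilon\leq\varepsilon_0$, then there is a loop $U$ in $h^s$, whose components are $C^1$ in $t$, such that
\begin{align}
\|U\|_s+\|\partial_\theta U\|_s&\lesssim\varepsilon,\label{eq_size}\\
\|U-R_\theta u\|_{-s}&\lesssim\varepsilon^{p-1},\label{eq_close}\\
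\|LU-\nabla P(U)\|_{-s}&\lesssim\varepsilon^{r-1}.\label{eq_defect}
\end{align}
\end{theorem}

\begin{proof}
We assume that $\varepsilon\leq1$ and choose $\varepsilon_0$ at the end.

\step{The filter.} Fix a Schwartz function $\varphi$ on $\R$ with $\int\varphi=1$ and $\operatorname{supp}\widehat\varphi\subset[-1,1]$. The function $\psi(\tau):=\mathbf 1_{\tau>0}-\int_{-\infty}^\tau\varphi$ decays rapidly at $\pm\infty$, and $\psi'=\delta_0-\varphi$. For a loop $V$, set
\begin{align*}
SV(t,\theta)&:=\int_\R\varphi(\tau)\,e^{-i\tau\omega}\,V(t-\tau,\theta)\dd\tau,\\
GV(t,\theta)&:=-i\int_\R\psi(\tau)\,e^{-i\tau\omega}\,V(t-\tau,\theta)\dd\tau.
\end{align*}
The operators $e^{-i\tau\omega}$ form a strongly continuous group of isometries of $h^{\pm s}$. Hence $S$ and $G$ are bounded for both norms $\|\cdot\|_{\pm s}$, by absolute constants.

On each component, $S$ and $G$ are convolutions in $t$, and the formula for $\psi'$ gives
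$$
LGV=V-SV.
$$
In particular, the components of $GV$ are $C^1$ in $t$. Each $u_k$ has a bounded derivative, so $GLu=LGu$ and $SLu=LSu$. Therefore, setting $w:=Su$ and $f:=Lu=\nabla P(u)+F$, we have
\begin{equation}\label{eq_split}
u=w+Gf\qquad\text{and}\qquad Lw=Sf.
\end{equation}
Moreover $\|w\|_s\lesssim\varepsilon$ and, by \eqref{eq_B}, $\|f\|_{-s}\lesssim\varepsilon^{p-1}$.

\step{The loop.} Set $U^{(1)}:=R_\theta w$ and, for $2\leq m\leq r-2$,
$$
X^{(m)}:=\sum_{j=p}^{r-1}\ \sum_{m_1+\dots+m_{j-1}=m}B_j(U^{(m_1)},\dots,U^{(m_{j-1})}),\qquad U^{(m)}:=GX^{(m)}.
$$
The $m_a$ are positive and $j-1\geq2$, so $m_a<m$ and this is a recursion. By \eqref{eq_B} and induction, $U^{(m)}$ and $X^{(m)}$ are loops in $h^s$, of degree at most $m$ and of norm $\lesssim\varepsilon^m$. Note that $X^{(m)}=0$ for $m<p-1$. We define
$$
X:=\sum_{m=2}^{r-2}X^{(m)},\qquad U:=\sum_{m=1}^{r-2}U^{(m)}=R_\theta w+GX.
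$$
The estimate \eqref{eq_size} holds because $U$ has degree at most $r-2$ in $\theta$. The estimate \eqref{eq_close} holds because $U-R_\theta u=GX-R_\theta Gf$. Finally, $Y:=\nabla P(U)-X$ is the finite sum of the terms $B_j(U^{(m_1)},\dots,U^{(m_{j-1})})$ with $m_1+\dots+m_{j-1}\geq r-1$. Hence
$$
\|Y\|_s\lesssim\varepsilon^{r-1}.
$$

\step{Use of the gap.} We claim that
\begin{equation}\label{eq_equiv}
SX=R_\theta\,SX^\circ.
\end{equation}
Let $\Lambda_m\subset\R\times\mathbb{Z}$ be the closure of the set of the points
\begin{equation}\label{eq_points}
\Big(\xi+\sum_{a=1}^m\sigma_a\omega_{k_a},\ \sum_{a=1}^m\sigma_a\chi_{k_a}\Big),\qquad|\xi|\leq m,\quad\sigma_a=\pm1,\quad k_a\in\Zd.
\end{equation}
Then $-\Lambda_m=\Lambda_m$ and $\Lambda_m+\Lambda_{m'}\subset\Lambda_{m+m'}$. We first show by induction, using Lemma \ref{lem_spec}, that all the components of $U^{(m)}$ and $X^{(m)}$ have their spectrum in $\Lambda_m$.

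The function $U^{(1)}_k=e^{-i\theta\chi_k}(Su)_k$ has its spectrum in $[\omega_k-1,\omega_k+1]\times\{\chi_k\}\subset\Lambda_1$. Now consider a term $B_j(U^{(m_1)},\dots,U^{(m_{j-1})})$ of $X^{(m)}$, and keep only finitely many modes in each argument. Each component of this term is then a finite linear combination of products whose $a$-th factor is a component of $U^{(m_a)}$ or its conjugate. So its spectrum lies in $\Lambda_m$. By \eqref{eq_B}, removing the truncation is a bounded pointwise limit, which preserves this property. Since $G$ does not enlarge spectra, the induction is complete.

Let $(\zeta,\nu)$ belong to the spectrum of $(SX^{(m)})_k$. Then $(\zeta,\nu)\in\Lambda_m$ and $|\zeta-\omega_k|\leq1$. Suppose that $\nu\neq\chi_k$. Since $3\leq m+1\leq r-1$, the gap condition \eqref{eq_gap} shows that every point \eqref{eq_points} with second coordinate $\nu$ satisfies
$$
\Big|\sum_{a=1}^m\sigma_a\omega_{k_a}-\omega_k\Big|\geq r.
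$$
As $(\zeta,\nu)$ is a limit of such points, $|\zeta-\omega_k|\geq r-m\geq2$, which is a contradiction. Thus the trigonometric polynomial $(SX^{(m)})_k$ contains only the harmonic $e^{-i\theta\chi_k}$. This proves \eqref{eq_equiv}.

\step{The defect.} Set $E:=f-X^\circ\in C_b^0(\R;h^{-s})$. By \eqref{eq_split} and \eqref{eq_equiv},
$$
LU=R_\theta Sf+X-SX=X+R_\theta SE,
$$
so that $LU-\nabla P(U)=R_\theta SE-Y$. It remains to bound $E$. By \eqref{eq_split} and the definitions of $f$ and $Y$,
$$
u-U^\circ=GE\qquad\text{and}\qquad E=\nabla P(u)-\nabla P(U^\circ)+Y^\circ+F.
$$
A telescopic sum and \eqref{eq_B} with the minus sign give
$$
\|\nabla P(u)-\nabla P(U^\circ)\|_{-s}\lesssim\varepsilon^{p-2}\|u-U^\circ\|_{-s}.
$$
Therefore $\|E\|_{-s}\leq C\varepsilon^{p-2}\|E\|_{-s}+C\varepsilon^{r-1}$, where $C$ depends only on $(r,A)$. Choosing $\varepsilon_0\leq1$ with $C\varepsilon_0^{p-2}\leq1/2$, we get $\|E\|_{-s}\lesssim\varepsilon^{r-1}$, and \eqref{eq_defect} follows.
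\end{proof}

\section{Dynamical corollary}\label{sec_dyn}

\begin{corollary}\label{cor_dyn}
If \eqref{eq_H} holds, then for all $t\in\R$,
$$
|J(u(t))-J(u(0))|\lesssim\varepsilon^p+|t|\,\varepsilon^r.
$$
\end{corollary}

\begin{proof}
If $\varepsilon>\varepsilon_0$, it suffices to note that $0\leq J(u(t))\leq\varepsilon^2\leq\varepsilon_0^{2-p}\varepsilon^p$. Otherwise, let $U$ be given by Theorem \ref{thm_loop} and consider its action
$$
I(t):=\frac1{2\pi}\int_0^{2\pi}(U,i\partial_\theta U)\dd\theta.
$$
An integration by parts in $\theta$ shows that the bilinear form $\int_0^{2\pi}(V,i\partial_\theta W)\dd\theta$ is symmetric.

\step{The action is close to $J$.} The action of the loop $R_\theta u$ is $J(u)$. Hence, by symmetry, \eqref{eq_size} and \eqref{eq_close},
$$
|I(t)-J(u(t))|=\frac1{2\pi}\Big|\int_0^{2\pi}\big(U-R_\theta u,\,i\partial_\theta(U+R_\theta u)\big)\dd\theta\Big|\lesssim\varepsilon^p.
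$$

\step{The action is almost constant.} Let $I_k$ be the contribution of the mode $k$ to $I$. By symmetry again,
$$
I_k'(t)=-\frac1\pi\int_0^{2\pi}\Re\big(\overline{i\partial_tU_k}\,\partial_\theta U_k\big)\dd\theta=-\frac1\pi\int_0^{2\pi}\Re\big(\overline{(LU)_k}\,\partial_\theta U_k\big)\dd\theta,
$$
because $\Re(\omega_k\overline{U_k}\partial_\theta U_k)=\frac12\omega_k\partial_\theta|U_k|^2$ has mean zero. We integrate in time and sum over $k$. This is allowed since $LU$ is bounded in $h^{-s}$ and $\partial_\theta U$ is bounded in $h^s$. The function $(\nabla P(U),\partial_\theta U)=\partial_\theta[P(U)]$ also has mean zero, so
$$
I(t)-I(0)=-\frac1\pi\int_0^t\!\int_0^{2\pi}\big(LU-\nabla P(U),\partial_\theta U\big)\dd\theta\dd t'.
$$
By \eqref{eq_size} and \eqref{eq_defect}, $|I(t)-I(0)|\lesssim|t|\,\varepsilon^r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
Let $\mathcal C=\{k:\omega_k=\omega_n\}$, so that $J=J_n$. With the notations of Lemma \ref{lem_gap}, set
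$$
\delta:=\min(1,\gamma_*/r)\,\langle n\rangle^{-\beta_*}\leq1,\qquad\varepsilon:=\frac{\varepsilon_1}{\delta\eta},\qquad v(t):=\frac{u(t/\delta)}{\delta\eta}.
$$
Then $\|v\|_s\leq\varepsilon$ and
$$
i\partial_tv=\frac\omega\delta\,v+\sum_{j=p}^{r-1}\delta^{j-3}\eta^{j-2}\,\nabla P^{(j)}(v)+\frac{F(t/\delta)}{\delta^2\eta}.
$$
By Lemma \ref{lem_gap}, $\mathcal C$ has gap $r$ for the frequencies $\omega/\delta$. By Proposition \ref{prop_form}, $[\delta^{j-3}\eta^{j-2}P^{(j)}]_s$ is bounded in terms of $(r,s,\alpha,d,q,c)$. The forcing term is bounded in $h^{-s}$ by $K\delta^{r-3}\varepsilon^{r-1}\leq K\varepsilon^{r-1}$. So \eqref{eq_H} holds for this equation, with $A$ depending only on $(K,r,s,\alpha,d,q,c)$. Corollary \ref{cor_dyn}, applied to $v$ at time $\delta t$, gives
\begin{align*}
|J_n(u(t))-J_n(u(0))|&\lesssim(\delta\eta)^2\big(\varepsilon^p+\delta|t|\,\varepsilon^r\big)\\
&=\eta^{-(p-2)}\varepsilon_1^p\Big(\delta^{-(p-2)}+\delta^{-(r-3)}\,|t|\,(\varepsilon_1/\eta)^{r-p}\Big).
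\end{align*}
Since $p-2\leq r-3$ and $|t|\leq(\varepsilon_1/\eta)^{-(r-p)}$, the last factor is at most
$$
2\delta^{-(r-3)}=2\max(1,r/\gamma_*)^{r-3}\langle n\rangle^{\mathfrak b}.\qedhere
$$
\end{proof}

\section{Appendix}

The first lemma is the usual product law in Sobolev spaces.

\begin{lemma}\label{lem_conv}
If $b>d/2$ and $|a|\leq b$, then sequences on $\mathbb{Z}^d$ satisfy $\|f*g\|_a\lesssim_{b,d}\|f\|_b\|g\|_a$.
\end{lemma}

\begin{proof}
By duality we may assume that $0\leq a\leq b$. Distinguishing the cases $\langle k\rangle\leq\langle l\rangle$ and $\langle k\rangle>\langle l\rangle$, we get
$$
\langle k+l\rangle^a\leq2^a\big(\langle l\rangle^a+\langle k\rangle^b\langle l\rangle^{a-b}\big).
$$
Young's inequality then gives $\|f*g\|_a\leq2^a\big(\|f\|_{\ell^1}\|g\|_a+\|f\|_b\|\langle\cdot\rangle^{a-b}g\|_{\ell^1}\big)$. We conclude with the embedding $h^b\subset\ell^1$.
\end{proof}

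The second one collects the elementary properties of the spectrum.

\begin{lemma}\label{lem_spec}
Let $f,g$ be bounded continuous functions of $(t,\theta)\in\R^2$.
\begin{enumerate}
\item For a closed set $\Lambda$, the property $\spec f\subset\Lambda$ is preserved by linear combinations and by uniformly bounded pointwise limits. Moreover $\spec\overline f=-\spec f$.
\item If $\rho$ is a bounded and rapidly decaying function of $t$, then the convolution in $t$ satisfies $\spec(\rho*f)\subset\spec f\cap(\operatorname{supp}\widehat\rho\times\R)$.
\item $\spec(fg)$ is contained in the closure of $\spec f+\spec g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a bounded pointwise limit is a limit in $\mathcal S'(\R^2)$, and the rest is immediate. For (2), $\widehat\rho$ is smooth with bounded derivatives, and the Fourier transform of $\rho*f$ is $\widehat\rho(\zeta)\widehat f$.

For (3), take a Schwartz function $\phi$ on $\R^2$ with $\phi(0)=1$ and spectrum in the unit ball, and set $\phi_\lambda=\phi(\lambda\,\cdot)$. The functions $f\phi_\lambda$ and $g\phi_\lambda$ belong to $L^2$, and their spectra lie within distance $\lambda$ of $\spec f$ and $\spec g$. The Fourier transform of $fg\phi_\lambda^2$ is a multiple of the convolution of their Fourier transforms. So it is supported within distance $2\lambda$ of $\spec f+\spec g$. We let $\lambda\to0$ and use (1).
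\end{proof}

\begin{thebibliography}{BDGS07}

\bibitem[AK22]{AK} C. Abou Khalil, \emph{Birkhoff normal form in low regularity for the nonlinear quantum harmonic oscillator}, arXiv:2211.13076.

\bibitem[AKB24]{AKB} C. Abou Khalil, J. Bernier, \emph{Almost conservation of the harmonic actions for fully discretized nonlinear Klein--Gordon equations at low regularity}, arXiv:2406.12363.

\bibitem[Bam03]{Bam03} D. Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003), 253--285.

\bibitem[BDGS07]{BDGS07} D. Bambusi, J.-M. Delort, B. Gr\'ebert, J. Szeftel, \emph{Almost global existence for Hamiltonian semilinear Klein--Gordon equations with small Cauchy data on Zoll manifolds}, Comm. Pure Appl. Math. 60 (2007), 1665--1690.

\bibitem[BaG06]{BG06} D. Bambusi, B. Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

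\bibitem[BG22]{BG22} J. Bernier, B. Gr\'ebert, \emph{Birkhoff normal forms for Hamiltonian PDEs in their energy space}, J. \'Ec. polytech. Math. 9 (2022), 681--745. Statement numbers refer to arXiv:2102.09852.

\bibitem[BGRi21]{BGRi} J. Bernier, B. Gr\'ebert, G. Rivi\`ere, \emph{Dynamics of nonlinear Klein--Gordon equations in low regularity on $\mathbb{S}^2$}, arXiv:2109.02267.

\bibitem[BGRo23]{BGRo} J. Bernier, B. Gr\'ebert, T. Robert, \emph{Dynamics of quintic nonlinear Schr\"odinger equations in $H^{2/5+}(\mathbb{T})$}, arXiv:2305.05236.

\bibitem[Bou96]{Bou96} J. Bourgain, \emph{Construction of approximative and almost periodic solutions of perturbed linear Schr\"odinger and wave equations}, Geom. Funct. Anal. 6 (1996), 201--230.

\bibitem[Bur19]{Bur20} J. W. Burby, \emph{Guiding center dynamics as motion on a formal slow manifold in loop space}, arXiv:1905.04410.

\bibitem[CHL08]{CHL08} D. Cohen, E. Hairer, C. Lubich, \emph{Long-time analysis of nonlinearly perturbed wave equations via modulated Fourier expansions}, Arch. Ration. Mech. Anal. 187 (2008), 341--368.

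\bibitem[GHL16]{GHL16} L. Gauckler, E. Hairer, C. Lubich, \emph{Long-term analysis of semilinear wave equations with slowly varying wave speed}, arXiv:1602.06748.

\bibitem[HL00]{HL00} E. Hairer, C. Lubich, \emph{Long-time energy conservation of numerical methods for oscillatory differential equations}, SIAM J. Numer. Anal. 38 (2000), 414--441.

\bibitem[HW05]{HW05} M. B. Hastings, X.-G. Wen, \emph{Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B 72 (2005), 045141.

\bibitem[Kat04]{Kat} Y. Katznelson, \emph{An introduction to harmonic analysis}, third edition, Cambridge University Press, 2004.

\bibitem[Kru62]{Kru62} M. Kruskal, \emph{Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. 3 (1962), 806--828.

\end{thebibliography}

\end{document}
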